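\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}

\title[From distances to angles]{From Distances to Angles: A Short Proof of the Three-Charge Bound in Maxwell's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabrielov, Novikov, Novikov, and Shapiro \cite{GNNS} showed that three
positive point charges have at most $6$ nondegenerate equilibria for any
exponent $\alpha>0$, and Moran and Cordella \cite{MC} lowered the bound
to $4$. We give a short proof of both results by plane trigonometry and
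calculus. The equilibrium equations separate when they are written in
terms of the angles that the sides of the charge triangle subtend at the
equilibrium. The key observation is that their Jacobian is a concave
function of these angles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Maxwell's problem asks how many equilibrium points the field of $k$ point
charges can have. The bound $(k-1)^2$ proposed in \cite[\S~113]{Ma} fails
for $k=5$, by an example of Arathoon, Ball, and Kvalheim \cite{ABK}. Upper
bounds valid for all $k$ can be found in \cite{GNS,Zo,Edel}.

For three positive charges and an arbitrary exponent, the number of
nondegenerate equilibria was bounded by $12$ in \cite{GNS} and by $6$ in
\cite[Theorem~1.1]{GNNS}. Moran and Cordella \cite[Theorem~1.3]{MC}
recently reached Maxwell's value $4$, with degenerate equilibria included.
For the Coulomb exponent this value had been obtained by Tsai \cite{Ts}
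for equal charges, and by Kintali, Uyar, and Besevic for unequal ones; we
know the last three works only through the account in \cite{MC}. The
purpose of this note is to give a simpler proof than those of \cite{GNNS}
and \cite{MC}.

Fix points $a_1,a_2,a_3\in\R^n$ carrying charges
$\zeta_1,\zeta_2,\zeta_3>0$. An \emph{equilibrium} is a critical point of
\begin{equation}\label{eq:potential}
  V_\alpha(x)=\sum_{i=1}^3\zeta_i r_i^{-2\alpha},
  \qquad r_i=|x-a_i|,\qquad \alpha>0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\alpha>0$. Then $V_\alpha$ has at most $4$ equilibria,
degenerate or not. In particular, it has at most $6$ nondegenerate
equilibria.
\end{theorem}

Two applications of the law of sines turn the problem into a system with
separated variables on a convex hexagon. The Jacobian of this system is
strictly concave, so it is nonnegative at no more than one solution. A
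count of sign changes then shows that it is negative at no more than
three. This division into one point and three points follows \cite{MC},
and counting along curves with separated variables is in the spirit of
\cite{GNS,GNNS}. The ingredients not found in those papers are the choice
of coordinates and the concavity. No result from them is used.

\section{Reduction to three angles}\label{sec:reduction}

Put $p=2\alpha+1$ and $u_i=(a_i-x)/r_i$. The equation
$\nabla V_\alpha(x)=0$ reads
\begin{equation}\label{eq:forces}
  \zeta_1r_1^{-p}u_1+\zeta_2r_2^{-p}u_2+\zeta_3r_3^{-p}u_3=0.
\end{equation}
It exhibits $x$ as a convex combination of the $a_i$ with positive
weights. If the charges are collinear, $x$ therefore lies on one of at
most two segments between adjacent charges. Since $V_\alpha$ is strictly
convex on each of them, there are at most two equilibria.

From now on the charges span a triangle, and every equilibrium $x$ is
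interior to it. Let $A_i$ be the angle of the triangle at $a_i$, let
$\ell_i$ be the length of the opposite side, and put $B_i=\pi-A_i$. For
$\{i,j,k\}=\{1,2,3\}$ define
\begin{equation}\label{eq:angles}
  \ph_i=\angle a_jxa_k-A_i,
  \qquad
  \psi_i=B_i-\ph_i=\pi-\angle a_jxa_k.
\end{equation}
The angle sum of the triangle $a_jxa_k$ gives
\begin{equation}\label{eq:phi-sum}
  \ph_i=\angle xa_ja_i+\angle xa_ka_i>0.
\end{equation}
As the three angles at $x$ add up to $2\pi$, the triple $\ph$ belongs to
the convex hexagon
\[
  H=\{\ph\in\R^3:\ 0<\ph_i<B_i,\quad \ph_1+\ph_2+\ph_3=\pi\}.
\]
We keep the notation $\psi_i=B_i-\ph_i$ at all points of $H$. These three
numbers are also positive with sum $\pi$. Finally, set
\begin{equation}\label{eq:f}
  f_i(t)=p\log\sin t+\log\sin(B_i-t)-\log(\zeta_i\ell_i^{\,p}),
  \qquad 0<t<B_i.
\end{equation}

\begin{lemma}\label{lem:reduction}
The map $x\mapsto\ph$ sends the equilibria injectively to solutions of
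\begin{equation}\label{eq:system}
  f_1(\ph_1)=f_2(\ph_2)=f_3(\ph_3),\qquad \ph\in H.
\end{equation}
\end{lemma}

\begin{proof}
Placed head to tail, the three vectors in \eqref{eq:forces} form a
triangle with sides $\zeta_ir_i^{-p}$ and opposite angles $\psi_i$.

A second triangle has vertices $a_i^*=x+u_i/r_i$, the images of the
charges under inversion at $x$. It contains $x$ in its interior by
\eqref{eq:forces}. The triangle $xa_i^*a_j^*$ is similar to $xa_ja_i$ with
ratio $1/(r_ir_j)$. Hence, by \eqref{eq:phi-sum}, the angle of
$a_1^*a_2^*a_3^*$ at $a_i^*$ is $\ph_i$, and the opposite side has length
$\ell_i/(r_jr_k)=\ell_ir_i/(r_1r_2r_3)$.

The law of sines in these two triangles gives
\begin{equation}\label{eq:sines}
  \sin\psi_i=\lambda\,\zeta_ir_i^{-p},
  \qquad
  \sin\ph_i=\mu\,\ell_ir_i,
\end{equation}
with $\lambda,\mu>0$ independent of $i$. Thus
$f_i(\ph_i)=\log(\lambda\mu^p)$ for each $i$.

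By the inscribed angle theorem, $\ph_1$ determines the circle through
$a_2,a_3,x$, and $\ph_2$ determines the circle through $a_1,a_3,x$. These
circles are different, because $x$ is not on the circumcircle of the
charges. So $x$ is their only common point besides $a_3$, and $\ph$
determines $x$.
\end{proof}

Both relations in \eqref{eq:sines} are classical. The first is Lami's
theorem from statics, and the second describes the shape of the pedal
triangle of $x$; see \cite{Jo}. They leave us with the following
statement.

\begin{proposition}\label{prop:count}
The system \eqref{eq:system} has at most four solutions.
\end{proposition}

We sort the solutions by the sign of the Jacobian.
Section~\ref{sec:jacobian} treats those at which it is nonnegative, and
Section~\ref{sec:arcs} treats the others.

\section{A concave Jacobian on the hexagon}\label{sec:jacobian}

Write
\[
  \kappa_i=f_i'(\ph_i)=p\cot\ph_i-\cot\psi_i.
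\]
In the coordinates $(\ph_1,\ph_2)$ on $H$, the Jacobian of the map
$(f_1-f_3,\,f_2-f_3)$ is
\begin{equation}\label{eq:J}
  J=\det\begin{pmatrix}
     \kappa_1+\kappa_3&\kappa_3\\
     \kappa_3&\kappa_2+\kappa_3
  \end{pmatrix}
  =\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1.
\end{equation}

\begin{lemma}[Concavity lemma]\label{lem:concave}
The function $J$ is strictly concave on $H$.
\end{lemma}

\begin{proof}
Let $e(y)=y_1y_2+y_2y_3+y_3y_1$, $b_i=\cot\ph_i$, and $c_i=\cot\psi_i$, so
that $J=e(pb-c)$. Each of the triples $\ph$ and $\psi$ has sum $\pi$, so
the addition formula for the cotangent gives $e(b)=e(c)=1$. Since $e$ is a
quadratic form, the mixed terms cancel in
\[
  e(pb-c)+p\,e(b+c)=(p^2+p)\,e(b)+(1+p)\,e(c)=(p+1)^2.
\]
Moreover $b_i+c_i=\sin B_i/(\sin\ph_i\sin\psi_i)$, and therefore
\begin{equation}\label{eq:key}
  J=(p+1)^2-p\sum_{i<j}
  \frac{\sin B_i\,\sin B_j}{\sin\ph_i\,\sin\psi_i\,\sin\ph_j\,\sin\psi_j}.
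\end{equation}
The function $-\log\sin$ is strictly convex on $(0,\pi)$. Hence each
summand is the exponential of a strictly convex function of
$(\ph_i,\ph_j)$. This pair is a system of affine coordinates on $H$, so
each summand is strictly convex on $H$.
\end{proof}

\begin{lemma}\label{lem:one}
At most one solution of \eqref{eq:system} has $J\geq0$.
\end{lemma}

\begin{proof}
Suppose that $\ph$ and $\ph+\delta$ are two such solutions, with
$\delta\neq0$. Since $\delta_1+\delta_2+\delta_3=0$, the function
$s\mapsto\sum_i\delta_if_i(\ph_i+s\delta_i)$ vanishes at $s=0$ and $s=1$.
By Rolle's theorem, at some interior point of the segment from $\ph$ to
$\ph+\delta$ we have
\[
  \kappa_1\delta_1^2+\kappa_2\delta_2^2+\kappa_3(\delta_1+\delta_2)^2=0.
\]
The matrix of this quadratic form in $(\delta_1,\delta_2)$ is the one in
\eqref{eq:J}. Its determinant $J$ is positive at that point by
Lemma~\ref{lem:concave}. The form is thus definite, which forces
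$\delta=0$, a contradiction.
\end{proof}

\section{The four arcs and completion of the proof}\label{sec:arcs}

\begin{lemma}\label{lem:three}
At most three solutions of \eqref{eq:system} have $J<0$.
\end{lemma}

\begin{proof}
Each $f_i$ is strictly concave and tends to $-\infty$ at both ends of
$(0,B_i)$. Number the charges so that $f_1$ has the smallest maximum. A
small increase of $\zeta_1$ lowers $f_1$ by a constant, and by the inverse
function theorem any four solutions with $J<0$ would survive it. We may
therefore assume that $\max f_1<\max f_j$ for $j=2,3$.

For $0<t<B_1$ and $j=2,3$, the equation $f_j(\ph_j)=f_1(t)$ now has
exactly two roots $\ph_j^-(t)<\ph_j^+(t)$. We have $\kappa_j>0$ at the
first and $\kappa_j<0$ at the second, so both are analytic in $t$. At
either end of $(0,B_1)$, the root $\ph_j^-$ tends to $0$ and the root
$\ph_j^+$ tends to $B_j$. Thus the set $\{f_1=f_2=f_3\}$ in the box
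$\prod_i(0,B_i)$ consists of four disjoint arcs, one for each choice of
two signs. The solutions of \eqref{eq:system} on a given arc are the zeros
of
\[
  S(t)=t+\ph_2^{\pm}(t)+\ph_3^{\pm}(t)-\pi.
\]
The limits of $S$ at the ends of the arcs are as follows:
\[
\begin{array}{c|cccc}
  \text{signs}&(-,-)&(+,+)&(+,-)&(-,+)\\ \hline
  t\to0&-\pi&A_1&-A_2&-A_3\\
  t\to B_1&-A_1&\pi&A_3&A_2
\end{array}
\]
None of them is zero, so the analytic function $S$ has finitely many
zeros. Its upward and downward sign changes alternate. By the table, their
numbers are equal on each of the first two arcs and differ by one on each
of the last two.

Differentiating $f_j(\ph_j^\pm(t))=f_1(t)$, we find that at a zero of $S$
\[
  S'=1+\frac{\kappa_1}{\kappa_2}+\frac{\kappa_1}{\kappa_3}
    =\frac{J}{\kappa_2\kappa_3}.
\]
The denominator keeps its sign along each arc. Hence on a given arc all
solutions with $J<0$ are sign changes of $S$ in the same direction, and
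every sign change in the opposite direction is a solution with $J\geq0$.
Summing over the four arcs and using Lemma~\ref{lem:one}, we obtain
\[
  \#\{\text{solutions with }J<0\}
  \leq\#\{\text{solutions with }J\geq0\}+2\leq3.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:one} and \ref{lem:three} together give
Proposition~\ref{prop:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Collinear charges have at most two equilibria, as shown in
Section~\ref{sec:reduction}. For noncollinear charges,
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:count} give at most
four.
\end{proof}

\section{Sharpness and comparison of methods}\label{sec:comparison}

It is known that the bound $4$ is attained for every $\alpha>0$ by equal
charges at the vertices of an equilateral triangle; see
\cite[Theorem~1.3]{MC}.

The proof of the bound $6$ in \cite{GNNS} combines two Rolle--Khovanskii
steps, a mixed volume, intersection multiplicities at complex points, a
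four-contact lemma, and a genericity statement checked by computer
algebra.

The proof in \cite{MC} passes to an auxiliary function of the barycentric
coordinates, the quotient of a quadratic form by a power mean, and relates
its Hessian to that of $V_\alpha$. It excludes two critical points with
positive semidefinite Hessian by either a moment inequality or a
log-convexity theorem for second derivatives of power means. It then
counts the saddles using properness of the charge map, Sard's theorem, and
the index formula.

In the present proof the identity \eqref{eq:key} does the work of the
quotient, the Hessian comparison, and the inequality, while the table in
Section~\ref{sec:arcs} replaces the topological count. The Hessian of
$V_\alpha$ is never computed. On the other hand, our argument is tied to
triangles, whereas \cite{MC} also proves uniqueness of the minimum for
charges at the vertices of a simplex of any dimension.

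\section{Final remarks}

\noindent
{\bf 1.} Let $\Lambda(t)=-\int_0^t\log(2\sin s)\,\mathrm{d}s$ be the
Lobachevsky function. The solutions of \eqref{eq:system} are the critical
points on $H$ of
\[
  \sum_i\Lambda(\psi_i)-p\sum_i\Lambda(\ph_i)
  -\sum_i\ph_i\log(\zeta_i\ell_i^{\,p}),
\]
and $J$ is the Hessian determinant of this function. The first two sums
are volumes of ideal hyperbolic tetrahedra. The use of triangle angles as
variables for such volumes, and the cotangent quadratic forms that result,
are familiar from Rivin's work \cite{Ri}.

\noindent
{\bf 2.} The count of solutions of \eqref{eq:forces} for noncollinear
charges uses only $p>0$. It therefore also bounds by $4$ the number of
critical points of $\sum_i\zeta_ir_i^{s}$, for $0<s<1$, away from the
three vertices.

\begin{thebibliography}{99}

\bibitem{ABK}
P.~Arathoon, G.~Ball, and M.~D.~Kvalheim,
\emph{The Maxwell conjecture is false},
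arXiv:2607.27197 (2026).

\bibitem{Edel}
H.~Edelsbrunner, C.~Fillmore, and G.~Oliveira,
\emph{Counting equilibria of the electrostatic potential},
Proc. Lond. Math. Soc. \textbf{132} (2026), no.~5, e70163.

\bibitem{GNNS}
A.~Gabrielov, D.~Novikov, T.~Novikov, and B.~Shapiro,
\emph{From 12 to 6: sharpening the three-charge bound in Maxwell's problem},
arXiv:2607.28785 (2026).

\bibitem{GNS}
A.~Gabrielov, D.~Novikov, and B.~Shapiro,
\emph{Mystery of point charges},
Proc. Lond. Math. Soc. (3) \textbf{95} (2007), 443--472.

\bibitem{Jo}
R.~A.~Johnson,
\emph{Advanced Euclidean Geometry},
Dover, New York, 1960.

\bibitem{Ma}
J.~C.~Maxwell,
\emph{A Treatise on Electricity and Magnetism}, vol.~1,
Clarendon Press, Oxford, 1873.

\bibitem{MC}
S.~Moran and F.~Cordella,
\emph{A sharp four-equilibrium bound for three positive Riesz charges and
uniqueness of the minimum on a simplex},
arXiv:2612.22234 (2026).

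\bibitem{Ri}
I.~Rivin,
\emph{Euclidean structures on simplicial surfaces and hyperbolic volume},
Ann. of Math. (2) \textbf{139} (1994), 553--580.

\bibitem{Ts}
Y.-L.~Tsai,
\emph{Maxwell's conjecture on three point charges with equal magnitudes},
Physica D \textbf{309} (2015), 86--98.

\bibitem{Zo}
V.~Zolotov,
\emph{Upper bounds for the number of isolated critical points via
Thom--Milnor theorem},
arXiv:2307.00312 (2023).

\end{thebibliography}

\end{document}
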